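\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\title{Stability of Parametrized Homology via Mixed Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ff}{\mathbf{F}}
\newcommand{\Hg}{\mathrm{H}}
\newcommand{\Hp}{\mathcal{H}}
\newcommand{\Dgm}{\operatorname{Dgm}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\bottle}{\mathrm{d_b}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
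We give a short proof of the theorem of Carlsson, de Silva, Kali\v{s}nik and
Morozov that the four persistence diagrams of parametrized homology exist and
are stable. Given two functions, we form a mixed diagram whose right endpoints
are measured by the first function and whose left endpoints are measured by the
second. Sorting its rows injects it into the diagram of the first function, and
sorting its columns injects it into the diagram of the second. These two
injections give the required matching. The argument treats the four diagrams
together, applies directly to infinite diagrams, and uses no earlier stability
theorem.
\end{abstract}

\maketitle

%-----------------------------------------------------------------
\section{Introduction}

Stability is what allows a persistence diagram to serve as a measurement: if a
function is known to within an error~$\delta$, then so is its diagram. The
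classical proof follows the diagram along a path of functions~\cite{CEH07}. For
sublevelset persistence, more direct arguments have since been
found~\cite{BL,Bj}. The purpose of this paper is to give a direct argument for
the parametrized homology of Carlsson, de Silva, Kali\v{s}nik and
Morozov~\cite{CdSKM}.

The setting is a continuous function $f\colon X\to\RR$. Parametrized homology
records the intervals over which homological features of the levelsets
$f^{-1}(t)$ persist. At each end of its interval a feature either \emph{is
killed} or \emph{expires}, so there are four types~$\tau$ of feature and four
diagrams $\Dgm^\tau(f)$. The main theorem of~\cite{CdSKM}, given there in
Sections 3.5 and~3.8, is that these diagrams exist for several large classes of
functions and satisfy
\[
\bottle\bigl(\Dgm^\tau(f),\Dgm^\tau(g)\bigr)\le\|f-g\|,
\]
where $\bottle$ is the bottleneck distance and $\|\cdot\|$ is the supremum norm.
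One of the classes consists of all proper continuous functions on a locally
compact polyhedron. For such a function the levelsets may have
infinite-dimensional homology, and the diagrams may be infinite.

We would like a proof that:
\begin{itemize}
\item exhibits the matching;
\item handles the four types by one argument;
\item works in this generality without approximation by tamer objects.
\end{itemize}
It is useful to compare the existing approaches against this list. A recent
survey of the area is~\cite{BBS}.

\begin{example}[interpolation]
The proof in~\cite{CdSKM} establishes a box inequality by a calculation across
nine Mayer--Vietoris diamonds. It then joins $f$ to $g$ by a segment and invokes
the stability theorem for families of measures~\cite{CdSGO}. That theorem
produces the matching implicitly, by continuity and compactness arguments, and
it requires a diagram for every function on the segment.
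\end{example}

\begin{example}[reduction to one parameter]
Levelset diagrams can be translated, with shifts of dimension, into extended
persistence diagrams~\cite{CEH09}. This is how stability was first proved for
functions of Morse type~\cite{CdSM}. Besides the translation, one needs the
stability theorem for one-parameter modules, and for general continuous
functions one needs its q-tame form. The direct proofs of Bauer and
Lesnick~\cite{BL} and of Moy~\cite{Moy} reach that form by first treating modules
that decompose into intervals.
\end{example}

\begin{example}[block decomposition]
Botnan and Lesnick~\cite{BoL} regard interlevelset homology as a two-parameter
module, decompose it into blocks, and prove an algebraic stability theorem for
each kind of block. Bjerkevik~\cite{Bj} obtains the optimal algebraic constant
from a matrix argument and Hall's marriage theorem. These theorems concern
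pointwise finite-dimensional modules, and the application to functions
in~\cite{BoL} assumes Morse type.
\end{example}

Our starting point is that parametrized homology is defined by cutting $X$ in
four places, and the cuts need not all come from one function. Take the two left
cuts from~$g$ and the two right cuts from~$f$. The result is again a measure, so
it has a diagram~$E$. This \emph{mixed diagram} can be compared with the diagram
of~$f$ one row at a time, and with the diagram of~$g$ one column at a time.
Within a row or column the matching problem is one-dimensional, and sorting
solves it. The only inequality needed is that a larger rectangle has larger
measure.

The closest earlier idea is the induced matching of Bauer and Lesnick~\cite{BL}.
They inject the barcode of the image of a morphism into the barcodes of its
source and target, by sorting the bars that share an endpoint. Our two
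injections are modeled on theirs. Regions bounded by levelsets of two different
functions already occur in the box lemma of~\cite{CdSKM}. What we add is that
these regions define the intermediate diagram directly, and that additivity
alone supplies the inequalities for sorting. No morphism or decomposition of
modules over a continuous parameter is then required.

\subsection*{Outline}
Section~\ref{sec:tools} recalls the two standard facts that are needed to define
the diagrams at all. In Sections~\ref{sec:cuts}--\ref{sec:add} we define the four
measures for arbitrary cuts and prove that they are additive.
Section~\ref{sec:exist} proves existence of the diagrams
(Theorem~\ref{thm:exist}), and Section~\ref{sec:stab} proves stability
(Theorem~\ref{thm:stab}). No result of~\cite{CdSKM} is assumed.
Section~\ref{sec:ext} is a supplement, not used in the main proof, which recovers
the comparison with extended persistence.

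%-----------------------------------------------------------------
\section{Algebraic Tools}
\label{sec:tools}

All vector spaces are over a fixed field~$\ff$.

\subsection{Zigzag modules}
A \emph{zigzag module} is a finite sequence of vector spaces, called its
\emph{nodes}, with a linear map in one direction or the other between each
consecutive pair. An \emph{interval module} has $\ff$ at a run of consecutive
nodes, joined by identity maps, and $0$ elsewhere. Every zigzag module, of finite
dimension or not, is a direct sum of interval modules, and the multiplicity of
each interval is independent of the
decomposition~\cite{Gabriel,Auslander,Azumaya}. We call the summands \emph{bars},
and we count them in $\{0,1,\dots,\infty\}$.

\subsection{Measures and diagrams}
Let $\Hp=\{(p,q) : -\infty\le p<q\le+\infty\}$. A \emph{rectangle} is a set
$[a,b]\times[c,d]$ with $-\infty\le a<b<c<d\le+\infty$. A \emph{finite r-measure}
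assigns a nonnegative integer to each rectangle, additively when a rectangle is
split in two horizontally or vertically. A \emph{decorated point} is a point
of~$\Hp$ with a tick in one of the four diagonal directions (inward, in an
infinite coordinate). It belongs to a rectangle if the point lies in the
rectangle and the tick points inside.

\begin{theorem}[{\cite[Theorem 3.12]{CdSGO}}]
\label{thm:equiv}
For each finite r-measure $\mu$ there is a unique multiset of decorated points of
which exactly $\mu(R)$ belong to~$R$, for every rectangle~$R$.
\end{theorem}

Forgetting the ticks gives a multiset $D$ in~$\Hp$, the \emph{diagram} of~$\mu$.
We use only the consequence
\begin{equation}
\label{eq:sandwich}
\card(D\cap\inter R)\le\mu(R)\le\card(D\cap R),
\end{equation}
where interiors are taken in $[-\infty,+\infty]^2$. Every rectangle lies in the
interior of some rectangle, so it contains only finitely many points of~$D$.

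A \emph{$\delta$-matching} is a partial bijection between two diagrams in which
matched points differ by at most $\delta$ in each coordinate, and every point
$(p,q)$ with $p+2\delta<q$ is matched. Equal infinite coordinates are considered
to differ by~$0$. The bottleneck distance $\bottle$ is the infimum of the $\delta$
for which a $\delta$-matching exists.

%-----------------------------------------------------------------
\section{Parametrized Homology}

Fix a space~$X$, a homology theory $\Hg_*$ with coefficients in~$\ff$, and a
dimension~$j$. We write $\Hg=\Hg_j$.

\subsection{Cuts and the four measures}
\label{sec:cuts}

A \emph{cut} $x$ is a pair $(X^x,X_x)$ of closed sets with union~$X$. A continuous
function $f$ determines the cuts
\[
f_t=\bigl(\{f\le t\},\{f\ge t\}\bigr),\qquad -\infty\le t\le+\infty .
\]
The cuts $f_{\pm\infty}$ do not depend on~$f$, and we denote them by $\pm\infty$.

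Write $x\prec y$ if $X^x\cap X_y=\emptyset$. This implies $X^x\subseteq X^y$ and
$X_y\subseteq X_x$, so the relation is transitive. Note that $f_s\prec f_t$ for
$s<t$. Put $X_x^y=X_x\cap X^y$. We call $X_x^x$ the \emph{level}~$x$, and for
$x\prec y$ we call $X_x^y$ a \emph{slab}.

A finite chain of cuts $T=(x\prec y\prec\dots\prec z)$ gives a zigzag module
\[
Z(T):\qquad
\Hg(X_x^x)\to\Hg(X_x^y)\leftarrow\Hg(X_y^y)\to\cdots\leftarrow\Hg(X_z^z),
\]
whose nodes are alternately levels and slabs. At each of its two ends, a bar
\emph{is killed} if the end node is a level and \emph{expires} if the end node is
a slab. Its \emph{type} $\tau\in\{\mathsf{kk},\mathsf{ke},\mathsf{ek},\mathsf{ee}\}$
lists the behavior on the left and then on the right.

\begin{definition}
For cuts $a\prec b\prec c\prec d$, let $\mu^\tau(a,b;c,d)$ be the number of bars
of $Z(a,b,c,d)$ of type~$\tau$ that contain the levels $b,c$ and miss the levels
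$a,d$. For a continuous function~$f$, set
\[
\mu_f^\tau([a,b]\times[c,d])=\mu^\tau(f_a,f_b;f_c,f_d).
\]
When $\mu_f^\tau$ is a finite r-measure, its diagram is denoted $\Dgm^\tau(f)$.
\end{definition}

These $\mu^\tau_f$ are the four measures of~\cite{CdSKM}. We omit $\tau$ from the
notation when it is fixed.

\subsection{Tautness}
A couple of subspaces $(A,B)$ is \emph{excisive} if
$\Hg_*(A,A\cap B)\to\Hg_*(A\cup B,B)$ is an isomorphism. This condition is
symmetric in $A$ and~$B$, and it implies that the couple has an exact
Mayer--Vietoris sequence~\cite[\S10.7]{tD}.

A cut $y$ is \emph{taut} if $(X^y,X_y)$ is excisive, and a function $f$ is
\emph{taut} if every $f_t$ is. The cuts $\pm\infty$ are always taut. This is the
tautness condition of~\cite[\S3.2]{CdSKM}, and we check as they do that it is
local.

\begin{lemma}
\label{lem:taut}
Let $U$ be a closed neighborhood of the level~$y$. Then $y$ is taut if and only if
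$(U\cap X^y,U\cap X_y)$ is excisive. In particular, if $y$ is taut and
$x\prec y\prec z$, then $(X_x^y,X_y^z)$ is excisive, and
\begin{equation}
\label{eq:MV}
\Hg(X_y^y)\longrightarrow\Hg(X_x^y)\oplus\Hg(X_y^z)\longrightarrow\Hg(X_x^z)
\end{equation}
is exact.
\end{lemma}

\begin{proof}
Let $A=U\cap X^y$ and $B=U\cap X_y$. The inclusion $(U,B)\to(A\cup X_y,X_y)$ omits
the open set $X_y\setminus U$, whose closure lies in the open subset
$X\setminus X^y$ of~$X_y$. It is therefore an excision, so $(A,B)$ is excisive
exactly when $(A,X_y)$ is. Likewise $(A\cup X_y,A)\to(X,X^y)$ is an excision, so
$(X_y,A)$ is excisive exactly when $(X_y,X^y)$ is. For the last assertion take
$U=X_x^z$, which contains the open neighborhood $X\setminus(X^x\cup X_z)$ of the
level.
\end{proof}

\subsection{Additivity}
\label{sec:add}

The next lemma says that extra cuts do not change the count. The pushout in its
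proof is the operation that underlies the Diamond Principle of~\cite{CdS}.

\begin{lemma}[Counting lemma]
\label{lem:count}
Let $T$ be a chain of taut cuts containing $a,b,c,d$ in that order. Then
$\mu^\tau(a,b;c,d)$ is the number of bars of $Z(T)$ of type~$\tau$ that contain
the levels $b,c$ and miss the levels $a,d$.
\end{lemma}

\begin{proof}
We show that this number is unchanged when a cut $y$ other than $a,b,c,d$ is
deleted from~$T$. If $y$ is first or last, the deletion truncates the zigzag
outside the range from $a$ to~$d$, which does not affect the count.

Otherwise $y$ has neighbors $x\prec y\prec z$, and the three nodes
\[
\Hg(X_x^y)\leftarrow\Hg(X_y^y)\to\Hg(X_y^z)
\]
are replaced by $\Hg(X_x^z)$. Let $P$ be the pushout of these three nodes, that
is, the cokernel of the first map in~\eqref{eq:MV}. By exactness $P$ is a subspace
of $\Hg(X_x^z)$, and it contains the images of the levels $x$ and~$z$. A complement
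of~$P$ splits off as a sum of bars that contain no level. So we may use $P$ in
place of $\Hg(X_x^z)$.

Pushouts commute with direct sums, so we can compute one bar at a time. A bar that
contains both levels $x$ and~$z$ has pushout~$\ff$ and keeps both its ends. A bar
that contains $z$ but not~$x$ has four possible left ends:
\[
\begin{array}{c|cccc}
\text{left end} & X_x^y & X_y^y & X_y^z & X_z^z\\ \hline
\text{three nodes} & \ff\leftarrow\ff\to\ff & 0\leftarrow\ff\to\ff
  & 0\leftarrow0\to\ff & 0\leftarrow0\to0\\
\text{pushout} & \ff & 0 & \ff & 0\\
\text{new left end} & X_x^z & X_z^z & X_x^z & X_z^z
\end{array}
\]
Thus a slab end remains a slab end, and a level end remains a level end. The case
of a bar containing $x$ but not~$z$ is symmetric. Any other bar is either disjoint
from the three nodes, and is unchanged, or confined to them, and is not counted
before or after. So each bar through the level~$b$ becomes a single bar of the
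same type, containing the same levels apart from~$y$, and no other bars through
$b$ arise.
\end{proof}

\begin{corollary}
\label{cor:add}
For taut cuts $a\prec y\prec b\prec c\prec d$,
\[
\mu(a,b;c,d)=\mu(a,y;c,d)+\mu(y,b;c,d).
\]
The same holds for a taut cut inserted between $c$ and~$d$. In particular,
\begin{equation}
\label{eq:mono}
\mu(-\infty,x;c,d)\le\mu(-\infty,y;c,d)
\qquad\text{for taut cuts } x\prec y\prec c\prec d .
\end{equation}
\end{corollary}

\begin{proof}
Count all three terms in $Z(a,y,b,c,d)$. A bar counted on the left either contains
the level~$y$ or misses it, and the two terms on the right count these two cases.
The other insertion is symmetric.
\end{proof}

\subsection{The four diagrams}
\label{sec:exist}

\begin{theorem}
\label{thm:exist}
In each of the following cases $f$ is taut and the four $\mu_f^\tau$ are finite
r-measures, so that the four diagrams $\Dgm^\tau(f)$ exist.
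\begin{enumerate}
\item[(i)] $f$ is a proper continuous function on a locally compact polyhedron,
and $\Hg_*$ is Steenrod--Sitnikov homology.
\item[(ii)] $f$ is a proper Morse function on a smooth manifold.
\item[(iii)] $f$ is a proper piecewise-linear function on a locally compact
polyhedron.
\item[(iv)] $X$ is a closed subset of a Euclidean space, and $X$ and the
continuous function $f$ are definable in an o-minimal structure on the real field.
For instance, $f$ may be a coordinate projection.
\end{enumerate}
\end{theorem}

\begin{proof}
We abbreviate the cut $f_t$ to~$t$.

\emph{Tautness.} Steenrod homology is invariant under relative homeomorphisms of
compact metric pairs~\cite{MilnorS}. In case~(i) the inclusion
$(X_{t-1}^t,X_t^t)\to(X_{t-1}^{t+1},X_t^{t+1})$ is such a map, so $t$ is taut by
Lemma~\ref{lem:taut}.

In the other cases $X_t^t$ is a strong deformation retract of a closed
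neighborhood $N$ in~$X_t$. This is the standard statement given, respectively, by
the gradient flow~\cite[\S3]{MilnorM}, by regular neighborhoods of compact
subpolyhedra~\cite[Chapter~3]{RS}, and by the corresponding theorem for closed
definable subsets~\cite[Chapter~8, \S3]{vdD}. Hence $\Hg_*(N,X_t^t)$ and
$\Hg_*(X^t\cup N,X^t)$ both vanish, and Lemma~\ref{lem:taut} applies with
$U=X^t\cup N$. Additivity now follows from Corollary~\ref{cor:add}.

\emph{Finiteness.} Choose $b<m<c$. The bars counted by $\mu_f([a,b]\times[c,d])$
give linearly independent classes in $\Hg(X_b^c)$, each of which comes from both
the level~$b$ and the level~$c$. By~\eqref{eq:MV}, each comes from the level~$m$.
So it suffices to know that $\Hg(X_m^m)\to\Hg(X_b^c)$ has finite rank.

In cases (i)--(iii), $X$ is triangulable and $X_m^m$ is a compact subset of the
open set $f^{-1}(b,c)$. The inclusion $X_m^m\to X_b^c$ therefore factors through a
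compact polyhedron, as in the usual argument (compare~\cite{CL}). In case~(iv),
$X_m^m$ is definable, so it has the homotopy type of a finite
complex~\cite[Chapter~8]{vdD}.
\end{proof}

\subsection{Stability}
\label{sec:stab}

Fix a type~$\tau$. Let $f,g$ be taut functions on~$X$ whose measures
$\mu_f,\mu_g$ of that type are finite, with diagrams $D_f,D_g$. Suppose that
$\delta=\|f-g\|$ is finite. Then
\begin{equation}
\label{eq:interleave}
f_s\prec g_t\quad\text{and}\quad g_s\prec f_t
\qquad\text{whenever } s+\delta<t .
\end{equation}
For rectangles with $b+\delta<c$ we can therefore define the \emph{mixed measure}
\[
\lambda([a,b]\times[c,d])=\mu(g_a,g_b;f_c,f_d).
\]
It is additive by Corollary~\ref{cor:add}. It is also finite: choosing
$b+\delta<t<c$, the same corollary gives
\[
\mu(g_a,g_b;f_c,f_d)\le\mu(-\infty,g_b;f_c,f_d)\le\mu(-\infty,f_t;f_c,f_d)<\infty .
\]
After a translation by $\delta$ in the second coordinate, Theorem~\ref{thm:equiv}
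applies. So $\lambda$ has a diagram~$E$, which lies in the half-plane
$p+\delta<q$ and satisfies~\eqref{eq:sandwich} there.

\begin{lemma}[Sorting lemma]
\label{lem:sort}
There is an injection $\varphi\colon E\to D_f$ that preserves the second
coordinate and changes the first by at most~$\delta$. Its image contains every
point $(p,q)$ of $D_f$ with $p+2\delta<q$.
\end{lemma}

\begin{proof}
Fix a height $q\le+\infty$. List the first coordinates of the points at that
height, with multiplicity, as
\[
p_1\le p_2\le\cdots\quad\text{for }D_f,
\qquad\qquad
p'_1\le p'_2\le\cdots\quad\text{for }E.
\]
The lists may be finite or infinite. They exhaust the row, because each rectangle
contains only finitely many points. We prove two claims.

\smallskip
(a) \emph{If $p'_i$ exists, then $p_i$ exists and $p_i\le p'_i+\delta$.}

We know that $p'_i+\delta<q$. Take any $t$ with $p'_i+\delta<t<q$, and then $s$
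with $p'_i<s<t-\delta$. Let $[c,d]$ be a neighborhood of $q$ in
$[-\infty,+\infty]$ with $t<c$, so small that $[-\infty,t]\times[c,d]$ meets $D_f$
only at height~$q$. By \eqref{eq:sandwich}, \eqref{eq:mono}
and~\eqref{eq:interleave},
\[
i\le\mu(-\infty,g_s;f_c,f_d)\le\mu(-\infty,f_t;f_c,f_d)\le\card\{n: p_n\le t\}.
\]
So $p_i$ exists and $p_i\le t$. Since $t$ was arbitrary, the claim follows.

\smallskip
(b) \emph{If $p_i$ exists and $p_i+2\delta<q$, then $p'_i$ exists and
$p'_i\le p_i+\delta$.}

Take any $t$ with $p_i+\delta<t<q-\delta$, and then $s$ with $p_i<s<t-\delta$. Let
$[c,d]$ be a neighborhood of $q$ with $t+\delta<c$, so small that
$[-\infty,t]\times[c,d]$ meets $E$ only at height~$q$. Then
\[
i\le\mu(-\infty,f_s;f_c,f_d)\le\mu(-\infty,g_t;f_c,f_d)\le\card\{n: p'_n\le t\},
\]
and we conclude as before.

\smallskip
Let $\varphi$ send the $i$th point of each row of~$E$ to the $i$th point of the
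same row of~$D_f$. This is a well-defined injection by~(a), and its image is as
stated by~(b). The two claims give $|p_i-p'_i|\le\delta$ when $p_i+2\delta<q$. In
the remaining case $p'_i<q-\delta\le p_i+\delta$, which together with~(a) gives the
same bound.
\end{proof}

\begin{theorem}[Stability]
\label{thm:stab}
Let $f,g\colon X\to\RR$ be taut continuous functions such that $\mu_f^\tau$ and
$\mu_g^\tau$ are finite. This holds for every $\tau$ if each of $f,g$ falls under
one of the cases of Theorem~\ref{thm:exist}. Then
\[
\bottle\bigl(\Dgm^\tau(f),\Dgm^\tau(g)\bigr)\le\|f-g\| .
\]
\end{theorem}

\begin{proof}
We may assume that $\delta=\|f-g\|$ is finite. Lemma~\ref{lem:sort} provides
$\varphi\colon E\to D_f$.

Negating a function exchanges the two sides of each of its cuts, which reverses
the zigzags and the types. So the mixed diagram of the pair $(-g,-f)$, for the
reversed type, is the reflection of $E$ under $(p,q)\mapsto(-q,-p)$, and the
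diagram of $-g$ is the reflection of~$D_g$. Applying Lemma~\ref{lem:sort} to that
pair and reflecting back, we get an injection $\psi\colon E\to D_g$. It preserves
the first coordinate, changes the second by at most~$\delta$, and reaches every
point of $D_g$ with $p+2\delta<q$.

Match $\varphi(e)$ with $\psi(e)$ for each $e\in E$. If $e=(p',q)$, the matched
points have the form $(p,q)$ and $(p',q')$, where $|p-p'|\le\delta$ and
$|q-q'|\le\delta$. This is a $\delta$-matching.
\end{proof}

\begin{remark}
The stability theorem of~\cite{CdSKM} covers cases (i) and~(iii), and case~(iv)
with $f$ a projection. In that last case the hypothesis on $g$ is left implicit.
Theorem~\ref{thm:stab} allows any continuous definable~$g$, and indeed any taut
$g$ with finite measures. It assumes nothing about the functions between $f$
and~$g$.
\end{remark}

%-----------------------------------------------------------------
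\section{Extended Persistence}
\label{sec:ext}

For completeness we recover the comparison with extended
persistence~\cite[\S3.9]{CdSKM}, which goes back to~\cite{CdSM} for functions of
Morse type. Let $f$ be taut, abbreviate $f_t$ to~$t$, and fix real numbers
$a<b<c<d$. Apply $\Hg_j$ and $\Hg_{j+1}$ to the sequence
\[
X^a\to X^b\to X^c\to X^d\to(X,X_d)\to(X,X_c)\to(X,X_b)\to(X,X_a)
\]
to get modules $M=(M_1\to\dots\to M_8)$ and $M'=(M'_1\to\dots\to M'_8)$. The
multiplicities $\langle[2,3]\rangle$, $\langle[2,5]\rangle$, $\langle[4,7]\rangle$,
$\langle[6,7]\rangle$ in such a module are the measures $\mathrm{Ord}$,
$\mathrm{Ext}^+$, $\mathrm{Ext}^-$, $\mathrm{Rel}$ of the rectangle
$[a,b]\times[c,d]$.

\begin{theorem}
On this rectangle,
\[
\mu_f^{\mathsf{ek}}=\langle[2,3]\mid M\rangle,\quad
\mu_f^{\mathsf{ee}}=\langle[2,5]\mid M\rangle,\quad
\mu_f^{\mathsf{kk}}=\langle[4,7]\mid M'\rangle,\quad
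\mu_f^{\mathsf{ke}}=\langle[6,7]\mid M'\rangle .
\]
\end{theorem}

\begin{proof}
For $i=3,4,5,6$ let $(Y_i,B_i)$ be $(X_b^c,\emptyset)$, $(X_b^d,\emptyset)$,
$(X_b,X_d)$, $(X_b,X_c)$, so that the $i$th term of the sequence is
$(X^b\cup Y_i,B_i)$. In $V=\Hg(X_b^b)$ consider the kernels
\[
K=\Ker(V\to\Hg(X_a^b)),\quad
I=\Ker(V\to\Hg(X_a^b,X_a^a)),\quad
R_i=\Ker(V\to\Hg(Y_i,B_i)).
\]
The bars of $Z(a,b,c,d)$ through the level~$b$ give a basis of~$V$. We can test
membership in these kernels one bar at a time, using
$\Hg(X_b,X_t)\cong\Hg(X_b^t,X_t^t)$ for $t=c,d$ and the exactness
of~\eqref{eq:MV} at~$c$. We find that $K$ is spanned by the bars with left end at
the level~$b$, and $I$ by those with left end at the level $a$ or~$b$. The space
$R_3$ is spanned by the bars with right end at the level~$b$. Then $R_4,R_5,R_6$
successively add those with right end at the level~$c$, the level~$d$, and the
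slab~$X_c^d$. Taking $i=3$ for $*=\mathsf{k}$ and $i=5$ for $*=\mathsf{e}$, we get
\[
\mu_f^{\mathsf{e}*}=\dim\frac{R_{i+1}+I}{R_i+I},\qquad
\mu_f^{\mathsf{k}*}=\dim\frac{R_{i+1}\cap K}{R_i\cap K}.
\]
Similarly, with $A=\Img(M_1\to M_2)$, $N_i=\Ker(M_2\to M_i)$,
$C=\Ker(M'_7\to M'_8)$ and $J_i=\Img(M'_i\to M'_7)$,
\[
\langle[2,i]\mid M\rangle=\dim\frac{N_{i+1}+A}{N_i+A},\qquad
\langle[i+1,7]\mid M'\rangle=\dim\frac{J_{i+1}\cap C}{J_i\cap C}.
\]
The inclusion map $\iota\colon V\to M_2$ and the boundary map
$\partial\colon M'_7\cong\Hg_{j+1}(X^b,X_b^b)\to V$ identify these quotients in
pairs, provided that
\[
\iota^{-1}A=I,\qquad \iota R_i=N_i,\qquad \partial C=K,\qquad \partial^{-1}R_i=J_i .
\]

The first identity holds because $A$ is the kernel of
$M_2\to\Hg(X^b,X^a)\cong\Hg(X_a^b,X_a^a)$. The third holds because $C$ is the image
of $\Hg_{j+1}(X_a,X_b)\cong\Hg_{j+1}(X_a^b,X_b^b)$. For the other two, map the exact
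sequence of the pair $(X^b,X_b^b)$ to that of the triple $(X^b\cup Y_i,Y_i,B_i)$.
By Lemma~\ref{lem:taut} the relative terms $\Hg_*(X^b,X_b^b)$ and
$\Hg_*(X^b\cup Y_i,Y_i)$ are both identified with $\Hg_*(X,X_b)$. The sequence of
the triple then contains $M'_i\to M'_7\to\Hg(Y_i,B_i)$, where the second map is
$\partial$ followed by the inclusion map from~$V$. This gives
$\partial^{-1}R_i=J_i$. The Mayer--Vietoris sequence of this ladder contains
$V\to M_2\oplus\Hg(Y_i,B_i)\to M_i$, which gives $\iota R_i=N_i$.
\end{proof}

%-----------------------------------------------------------------
\begin{thebibliography}{99}

\bibitem{Auslander}
M.~Auslander.
Representation theory of Artin algebras II.
\emph{Communications in Algebra}, 1:269--310, 1974.

\bibitem{Azumaya}
G.~Azumaya.
Corrections and supplementaries to my paper concerning Krull--Remak--Schmidt's
theorem.
\emph{Nagoya Mathematical Journal}, 1:117--124, 1950.

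\bibitem{BBS}
U.~Bauer, T.~Br\"ustle, and L.~Scoccola.
An algebraic introduction to persistence.
arXiv:2604.07022, 2026.

\bibitem{BL}
U.~Bauer and M.~Lesnick.
Induced matchings and the algebraic stability of persistence barcodes.
\emph{Journal of Computational Geometry}, 6(2):162--191, 2015.

\bibitem{Bj}
H.~B. Bjerkevik.
On the stability of interval decomposable persistence modules.
\emph{Discrete \& Computational Geometry}, 66:92--121, 2021.

\bibitem{BoL}
M.~B. Botnan and M.~Lesnick.
Algebraic stability of zigzag persistence modules.
\emph{Algebraic \& Geometric Topology}, 18:3133--3204, 2018.

\bibitem{CL}
F.~Cagliari and C.~Landi.
Finiteness of rank invariants of multidimensional persistent homology groups.
\emph{Applied Mathematics Letters}, 24:516--518, 2011.

\bibitem{CdS}
G.~Carlsson and V.~de~Silva.
Zigzag persistence.
\emph{Foundations of Computational Mathematics}, 10:367--405, 2010.

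\bibitem{CdSKM}
G.~Carlsson, V.~de~Silva, S.~Kali\v{s}nik, and D.~Morozov.
Parametrized homology via zigzag persistence.
\emph{Algebraic \& Geometric Topology}, 19:657--700, 2019. arXiv:1604.03596.

\bibitem{CdSM}
G.~Carlsson, V.~de~Silva, and D.~Morozov.
Zigzag persistent homology and real-valued functions.
\emph{Proceedings of the 25th Annual Symposium on Computational Geometry},
247--256, 2009.

\bibitem{CdSGO}
F.~Chazal, V.~de~Silva, M.~Glisse, and S.~Oudot.
\emph{The Structure and Stability of Persistence Modules}.
Springer, 2016.

\bibitem{CEH07}
D.~Cohen-Steiner, H.~Edelsbrunner, and J.~Harer.
Stability of persistence diagrams.
\emph{Discrete \& Computational Geometry}, 37:103--120, 2007.

\bibitem{CEH09}
D.~Cohen-Steiner, H.~Edelsbrunner, and J.~Harer.
Extending persistence using Poincar\'e and Lefschetz duality.
\emph{Foundations of Computational Mathematics}, 9:79--103, 2009.

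\bibitem{Gabriel}
P.~Gabriel.
Unzerlegbare Darstellungen I.
\emph{Manuscripta Mathematica}, 6:71--103, 1972.

\bibitem{MilnorS}
J.~Milnor.
On the Steenrod homology theory.
In \emph{Novikov Conjectures, Index Theorems and Rigidity}, Vol.~1.
Cambridge University Press, 1995.

\bibitem{MilnorM}
J.~Milnor.
\emph{Morse Theory}.
Princeton University Press, 1963.

\bibitem{Moy}
M.~Moy.
Matrix algebra for persistence modules yields a proof of the isometry theorem.
arXiv:2608.18517, 2026.

\bibitem{RS}
C.~P. Rourke and B.~J. Sanderson.
\emph{Introduction to Piecewise-Linear Topology}.
Springer, 1972.

\bibitem{tD}
T.~tom Dieck.
\emph{Algebraic Topology}.
European Mathematical Society, 2008.

\bibitem{vdD}
L.~van den Dries.
\emph{Tame Topology and O-minimal Structures}.
Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
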